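\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\D}{\Delta}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\pp}{{\mathfrak p}}

\begin{document}

\title{Prime ideals with a prescribed initial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every pure and strongly connected simplicial complex is the initial complex of a prime ideal, which answers a question of Kalkbrener and Sturmfels. We also characterize the initial complexes of homogeneous prime ideals. The proofs build initial ideals of the form $J+yH$ one variable at a time. They have applications to hyperplane sections and to the depth of radicals of initial ideals.
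\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_1,\dots,x_n]$ be a polynomial ring over an arbitrary field $k$, equipped with a monomial order. For a proper ideal $I$ of $R$, the radical of $\ini(I)$ is the Stanley--Reisner ideal $I_\D$ of a simplicial complex $\D$, called the \emph{initial complex} of $I$. This complex records the coordinate subspaces into which the variety of $I$ breaks under Gr\"obner degeneration. The purpose of this paper is to determine which complexes occur when $I$ is prime.

Kalkbrener and Sturmfels \cite{KS} proved in 1995 that the initial complex of a prime ideal is pure and strongly connected. Varbaro \cite{Va} extended their theorem to fields that are not algebraically closed. Kalkbrener and Sturmfels asked whether these two conditions are also sufficient. Taylor \cite{Ta} used generic linkage to give a positive answer for Cohen--Macaulay ideals of codimension two, and she records an earlier special case due to Dalbec. To our knowledge, the general question has remained open.

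Our construction involves ideals of a form considered by Caviglia, H\`a, Herzog, Kummini, Terai and Trung \cite{CHH}. They studied an ideal $I=J+fH$, where $f$ is a non-zerodivisor of $R/J$, through the two simpler ideals
$$I:f=J+H \quad\text{and}\quad (I,f)=(J,f),$$
and obtained recursive formulas for its depth and regularity. Starting from a prime ideal with initial ideal $J$, we adjoin a variable $y$ and construct a prime ideal with initial ideal $J+yH$. After finitely many steps the resulting complex covers the given one, and a substitution of variables folds it onto that complex.

Our main result answers the question in full. By a \emph{weight} we mean a vector of positive integers.
\medskip

\noindent{\bf Theorem \ref{main}.}
Let $\D$ be a simplicial complex on $[n]$ and let $w$ be any weight. The following conditions are equivalent:
\begin{enumerate}[\indent (i)]
\item $\D$ is the initial complex of a prime ideal of $R$ for some monomial order,
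\item $\D$ is pure and strongly connected,
\item there is a prime ideal $P\subset R$ with $\sqrt{\ini_w(P)}=I_\D$.
\end{enumerate}
\medskip

No variables are added, and the same ideal $P$ works for all monomial orders refining $w$, for instance for all degree orders if $w=(1,\dots,1)$. As a consequence, every equidimensional subspace arrangement that is connected in codimension one is set-theoretically a hyperplane section of an irreducible variety (Corollary \ref{arr}). For such arrangements this is the converse of Grothendieck's connectedness theorem.

Homogeneous prime ideals are subject to one further restriction. Call a pure complex on $[n]$ \emph{rooted} if its facets can be listed so that each facet $F$ after the first shares with an earlier facet a ridge containing $\min F$.
\medskip

\noindent{\bf Theorem \ref{homog}.}
Let $\D$ be a simplicial complex on $[n]$ with $\dim\D\ge1$. Then $\D$ is the initial complex of a homogeneous prime ideal of $R$ for some monomial order with $x_1<\dots<x_n$ if and only if $\D$ is rooted.
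\medskip

Every Cohen--Macaulay complex of positive dimension is rooted after renumbering its vertices. On the other hand, we give a pure and strongly connected complex that is not rooted for any numbering.

The depth formula of \cite{CHH} shows that each step of our construction preserves the Cohen--Macaulay property. This leads to the following result.
\medskip

\noindent{\bf Theorem \ref{CM}.}
Let $\D$ be a rooted complex with $\dim\D\ge2$. There are a standard graded polynomial ring $T\supseteq R$, a homogeneous prime ideal $I\subset T$ and a monomial order on $T$ such that $T/I$ is Cohen--Macaulay and $T/\sqrt{\ini(I)}=R/I_\D$.
\medskip

Three-dimensional Cohen--Macaulay domains $T/I$ for which $T/\sqrt{\ini(I)}$ has depth $2$ were found in \cite{CV,Va}. We deduce from Theorem \ref{CM} that in each dimension $d\ge3$ this depth takes every value from $2$ to $d$.

All of these statements concern the radical of the initial ideal. We do not address the more restrictive problem of achieving $\ini(P)=I_\D$; see \cite{CV,CDV,HTVW,Ra} for results on that situation.

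\section{Preliminaries}

This section fixes the terminology and collects the facts that we quote. Standard references are \cite{E,St}.

A simplicial complex $\D$ on $[n]=\{1,\dots,n\}$ always contains the empty face, but an element of $[n]$ need not be a vertex. We write $k[\D]=R/I_\D$. The complex is \emph{pure} if all facets have the same cardinality $d$. In that case a \emph{ridge} is a face of cardinality $d-1$, and a ridge is \emph{free} if it lies in exactly one facet. A pure complex is \emph{strongly connected} if any two facets are joined by a sequence of facets in which consecutive members meet in a ridge.

Let $w$ be a weight. For $0\ne g\in R$, let $\ini_w(g)$ be the sum of the terms of $g$ of largest weight, and let $\ini_w(I)$ be the ideal generated by the forms $\ini_w(g)$, $0\neq g\in I$. If a monomial order refines $w$, then $\ini(I)=\ini(\ini_w(I))$. Hence $\sqrt{\ini_w(I)}=I_\D$ implies $\sqrt{\ini(I)}=I_\D$. Conversely, given $I$ and a monomial order with $x_1<\dots<x_n$, there is a weight with $w_1<\dots<w_n$ and $\ini_w(I)=\ini(I)$; see \cite[Section 15.8]{E}.

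For a real number $j$, let $\mathcal F_j\subseteq R/I$ be the span of the images of the monomials of weight at most $j$. Put
$$\RR_w(I):=\bigoplus_{j\in\ZZ_{\ge0}}\mathcal F_jt^j=k[t,\,x_1t^{w_1},\dots,x_nt^{w_n}]\subseteq (R/I)[t].$$
This algebra is positively graded by the degree in $t$, and $t$ is a non-zerodivisor of it. Directly from the definitions,
\begin{equation}\label{rees}
\RR_w(I)/(t)\cong R/\ini_w(I),\qquad \RR_w(I)[t^{-1}]=(R/I)[t,t^{-1}],
\end{equation}
where $x_i$ corresponds to $x_it^{w_i}$ in the first isomorphism.

We shall use two depth formulas.

\begin{theorem}\label{depth} {\rm\cite[Theorems 3.1 and 4.3]{CHH}}
\begin{enumerate}[\indent\rm (i)]
\item Let $I=J+fH$, where $J,H$ are homogeneous ideals of $R$ and $f$ is a linear form that is a non-zerodivisor of $R/J$. Then $\depth R/I$ equals $\depth R/(J+H)$ or $\depth R/J-1$.
\item Let $I$ be a monomial ideal and $f$ a monomial. If $\depth R/(I,f)\ge\depth R/(I:f)$, then $\depth R/I=\depth R/(I:f)$.
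\end{enumerate}
\end{theorem}

The next statement is the graded form of Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{G}. It follows from the complete local form because the completion of a positively graded domain at its irrelevant ideal is a domain.

\begin{theorem}\label{groth}
Let $E$ be a finitely generated positively graded domain with $E_0=k$ and $\dim E=d+1$. Let $t\ne0$ be a homogeneous element of positive degree. Then $\dim E/\pp=d$ for every minimal prime $\pp$ of $tE$. Any two such primes are joined by a sequence of such primes in which consecutive members $\pp,\pp'$ satisfy $\dim E/(\pp+\pp')=d-1$.
\end{theorem}

It is convenient to define rooted complexes for an arbitrary weight.

\begin{definition}
A pure complex $\D\ne\{\emptyset\}$ is \emph{$w$-rooted} if
\begin{enumerate}[\indent (i)]
\item each facet $F$ has a unique vertex $m(F)$ of least weight, and
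\item the facets can be listed as $F_1,\dots,F_r$ so that for each $j>1$ there is $i<j$ for which $F_i\cap F_j$ is a ridge containing $m(F_j)$.
\end{enumerate}
\end{definition}

If $w_1<\dots<w_n$, then $m(F)=\min F$, and $w$-rooted means rooted.

\begin{lemma}\label{crit}
Let $\D$ be pure with $\dim\D\ge1$. Assume that for each vertex $v$, any two facets meeting $[v]$ are joined by a sequence of facets in which consecutive members intersect in a ridge meeting $[v]$. Then $\D$ is rooted.
\end{lemma}

\begin{proof}
Begin the list with a facet containing the smallest vertex, and treat the vertices $v$ in increasing order. Suppose that all facets with minimum less than $v$ are listed, but some facet with minimum $v$ is not. By assumption, some unlisted facet $F$ intersects a listed one in a ridge meeting $[v]$. Then $\min F=v$, so this ridge contains $\min F$. Append $F$ to the list and repeat.
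\end{proof}

\section{Initial ideals of the form $J+yH$}\label{sec.stack}

In this section we construct prime ideals whose initial complexes cover a given complex. Throughout the section, $w$ is a weight and $\D$ is a pure complex whose facets have $d\ge3$ elements.

Let $B$ be a pure complex with vertex set $W$, whose facets also have $d$ elements. Let $f:W\to[n]$ send each facet of $B$ bijectively onto a facet of $\D$. We call $f(b)$ the \emph{label} of $b$. For each $b\in W$, let $u_b\in\ZZ^d$ be a vector whose coordinate sum $\delta_b$ is positive. Put $S=k[y_b\mid b\in W]$, and let $Q$ be the kernel of
$$S\longrightarrow k[z_1^{\pm1},\dots,z_d^{\pm1}],\qquad y_b\mapsto z^{u_b}.$$
Then $Q$ is prime, and it is homogeneous for the grading $\deg y_b=\delta_b$. Give $y_b$ the weight
$$\omega_b:=w_{f(b)}\,\delta_b.$$

\begin{definition}
The triple $(B,f,u)$ is a \emph{model} if the following conditions hold.
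\begin{enumerate}[\indent (M1)]
\item For each facet $\sigma$ of $B$, the vectors $u_b$, $b\in\sigma$, form a basis of $\ZZ^d$.
\item Let $\tau$ be a free ridge, contained in the facet $\tau\cup\{c\}$. Let $\ell_\tau$ be the linear form with $\ell_\tau(u_a)=0$ for $a\in\tau$ and $\ell_\tau(u_c)=1$. Then $\ell_\tau(u_b)>0$ for all $b\in W\setminus\tau$.
\item $\ini_\omega(Q)=I_B$.
\item $k[B]$ is Cohen--Macaulay.
\end{enumerate}
\end{definition}

A simplex, labeled by any facet of $\D$ and equipped with the standard basis of $\ZZ^d$, is a model. The next theorem enlarges a model by one vertex.

\begin{theorem}\label{stack}
Let $(B,f,u)$ be a model and $\tau$ a free ridge of $B$. Let $j\in[n]$ be such that $f(\tau)\cup\{j\}$ is a facet of $\D$ and $w_j>w_{f(a)}$ for some $a\in\tau$. Let $B'$ be obtained from $B$ by adding the facet $\tau\cup\{e\}$, where $e$ is a new vertex with label $j$. Then $u_e$ can be chosen so that $(B',f,u)$ is a model.
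\end{theorem}

\begin{proof}
Put $S'=S[y_e]$, $J=I_BS'$ and $H=(y_b\mid b\in W\setminus\tau)S'$. Then
$$I_{B'}=J+y_eH,\qquad I_{B'}:y_e=J+H=H,\qquad (I_{B'},y_e)=(J,y_e).$$
The ring $S'/(J+H)$ is a polynomial ring in $d$ variables, and $\depth S'/J=d+1$. By Theorem \ref{depth}(i), $\depth k[B']=d$. This is (M4).

Let $\tau\cup\{c\}$ be the facet of $B$ containing $\tau$. For $b\in W\setminus\tau$, write
$$u_b=\gamma_bu_c+\sum_{a\in\tau}\beta_{ba}u_a .$$
The coefficients are integers by (M1), and $\gamma_b=\ell_\tau(u_b)\ge1$ by (M2). By the assumption on $w_j$, there are positive integers $\mu_a$, $a\in\tau$, with
$$\kappa:=\sum_{a\in\tau}\mu_a\delta_a\,(w_j-w_{f(a)})>0.$$
We define
$$u_e:=-u_c+M\sum_{a\in\tau}\mu_au_a$$
for a sufficiently large integer $M$. Then $\delta_e>0$, and (M1) holds.

The free ridges of $B'$ are the free ridges $\rho\ne\tau$ of $B$ and the sets $\rho_a=(\tau\setminus\{a\})\cup\{e\}$, $a\in\tau$. For the former, $\ell_\rho(u_a)\ge0$ for all $a\in\tau$, with strict inequality for $a\in\tau\setminus\rho$. Hence $\ell_\rho(u_e)>0$ for large $M$. For the latter, $\ell_{\rho_a}(u_a)=1$ and $\ell_{\rho_a}(u_c)=M\mu_a$. Hence
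$$\ell_{\rho_a}(u_b)=\gamma_bM\mu_a+\beta_{ba}>0\qquad (b\in W\setminus\tau)$$
for large $M$. This proves (M2).

It remains to prove (M3) for the new prime ideal $Q'\subset S'$. For large $M$ and each $b\in W\setminus\tau$, the expression
$$y_ey_b-y_c^{\gamma_b-1}\prod_{a\in\tau}y_a^{M\mu_a+\beta_{ba}}$$
is a polynomial, and it lies in $Q'$. Since
$$\omega_e-M\sum_{a\in\tau}\mu_a\omega_a=M\kappa-w_j\delta_c,$$
the weight of its first term exceeds that of the second by $M\kappa$ plus a constant. So its initial form is $y_ey_b$ for large $M$. As $Q\subseteq Q'$, we get
$$J+y_eH\subseteq\ini_\omega(Q').$$

The monomials outside $J+y_eH$ are of two kinds. Those not divisible by $y_e$ are the monomials outside $(J,y_e)$. By (M3) for $B$ they are linearly independent modulo $Q$. So their images are distinct Laurent monomials, and $\ell_\tau\ge0$ on their exponents by (M2). The others are $y_e$ times the monomials outside $J+H$, which are the monomials in the variables indexed by $\tau\cup\{e\}$. Their images are distinct by (M1), and $\ell_\tau<0$ on their exponents because $\ell_\tau(u_e)=-1$.

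Thus all monomials outside $J+y_eH$ are linearly independent modulo $Q'$. The ideals $Q'$ and $\ini_\omega(Q')$ have the same Hilbert function for the grading by $\delta$. Therefore the above inclusion is an equality.
\end{proof}

We refer to this operation as \emph{stacking} on $\tau$. Geometrically, it adds a simplex to a regular unimodular triangulation, as in Sturmfels' description of initial ideals of toric ideals \cite[Chapter 8]{St}. The shape $J+yH$ is also that of a geometric vertex decomposition \cite{KMY}. The point here is that the ratio $\omega_b/\delta_b$ is dictated by the label of $b$.

\begin{proposition}\label{cover}
If $\D$ is $w$-rooted, then there is a model $(B,f,u)$ such that every facet of $\D$ is the image of a facet of $B$.
\end{proposition}

\begin{proof}
List the facets $F_1,\dots,F_r$ as in the definition. Call two facets equivalent if they are joined by a sequence of facets, all with the same lightest vertex $v$, in which consecutive members meet in a ridge containing $v$. Let $K$ be an equivalence class and $v$ its lightest vertex. An \emph{entry} to $K$ in a model is a free ridge $\tau$ with $v\in f(\tau)\subset F$ for some $F\in K$.
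\smallskip

\noindent\emph{Claim.} Let $\tau$ be an entry to $K$. By stacking only on $\tau$ and on newly created ridges, we can obtain a model with the following property. For every $F\in K$ it has at least $r$ new facets with image $F$ whose ridges with image $F\setminus\{v\}$ are free.
\smallskip

Let $a\in\tau$ be the vertex labeled $v$. Choose a sequence $G_1,\dots,G_p$ in $K$ such that $f(\tau)\subset G_1$, every member of $K$ occurs at least $r$ times, and each $G_h\cap G_{h+1}$ contains a ridge containing $v$. We allow $G_h=G_{h+1}$. We shall create facets $\sigma_h\ni a$ with $f(\sigma_h)=G_h$. Each stacking will be on a ridge containing $a$, and each new label will be heavier than $v$, so Theorem \ref{stack} applies.

Stacking on $\tau$ gives $\sigma_1$. Suppose that $\sigma_h$ has just been created, with new vertex $e$. Then $\sigma_h\setminus\{b\}$ is free for every $b\in\sigma_h\setminus\{e\}$. Choose $j\in G_h\setminus\{v\}$ with $G_h\setminus\{j\}\subset G_{h+1}$. If $j\ne f(e)$, the ridge of $\sigma_h$ with image $G_h\setminus\{j\}$ is free, and stacking on it gives $\sigma_{h+1}$. If $j=f(e)$, choose $b\in\sigma_h\setminus\{a,e\}$, which is possible since $d\ge3$. Stack a vertex labeled $f(b)$ on $\sigma_h\setminus\{b\}$. The result is another facet with image $G_h$ whose new vertex is not labeled $j$, and we continue from it as in the first case.

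The ridges $\sigma_h\setminus\{a\}$ are free when created. They do not contain $a$, so we never stack on them. This proves the claim.
\smallskip

Now start with a simplex labeled by $F_1$, and apply the claim to the classes in the order of their first facets. The simplex has an entry to the class of $F_1$. Let $K$ be a later class, with first facet $F_j$. Choose $i<j$ such that $\rho=F_i\cap F_j$ is a ridge containing $m(F_j)$. If $m(F_i)\in\rho$, then $m(F_i)=m(F_j)$ and $F_i\in K$, a contradiction. Hence $\rho=F_i\setminus\{m(F_i)\}$.

The class of $F_i$ has already been treated, and it left at least $r$ free ridges with image $\rho$. Fewer than $r$ classes have been treated since then, and each of them used only one previously existing ridge. So some ridge with image $\rho$ is still free, and it is an entry to $K$. Thus the claim can be applied to every class.
\end{proof}

\section{Initial complexes of homogeneous prime ideals}

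The goal of this section is Theorem \ref{homog}. We first fold a model onto $\D$ by substituting a suitable form for each $x_i$.

\begin{proposition}\label{fold}
Let $(B,f,u)$ be a model as in Proposition \ref{cover}, and put $A=S/Q$. Let $N$ be a positive common multiple of the $\delta_b$, and set
$$g_i:=\sum_{f(b)=i}y_b^{N/\delta_b}\qquad (i=1,\dots,n).$$
Let $P$ be the kernel of the map $R\to A$, $x_i\mapsto g_i$. Then $P$ is a homogeneous prime ideal, $A$ is a finite $R/P$-module, and $\sqrt{\ini_w(P)}=I_\D$.
\end{proposition}

\begin{proof}
The ring $A$ is a graded domain, and all $g_i$ lie in degree $N$. So $P$ is a homogeneous prime ideal. Every term of $g_i$ has weight $Nw_i$. Hence there is an inclusion of positively graded algebras
$$\RR':=\RR_{Nw}(P)=k[t,\,g_1t^{Nw_1},\dots,g_nt^{Nw_n}]\subseteq\RR:=\RR_\omega(Q).$$
By \eqref{rees} and (M3), modulo $t$ it becomes the map
$$R/\ini_w(P)\longrightarrow k[B],\qquad x_i\mapsto g_i.$$

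Let $\sigma$ be a facet of $B$. Since $f$ is injective on $\sigma$, the composition $R\to k[B]\to k[y_b\mid b\in\sigma]$ sends $x_{f(b)}$ to $y_b^{N/\delta_b}$ for $b\in\sigma$, and all other variables to zero. This has two consequences. First, $k[B]/(g_1,\dots,g_n)$ has finite length. Second, the kernel of $R\to k[B]$ is
$$\bigcap_{\sigma}\big(x_i\mid i\notin f(\sigma)\big)=I_\D.$$

By the first consequence and the graded Nakayama lemma, $\RR$ is a finite $\RR'$-module. Setting $t=1$ shows that $A$ is finite over $R/P$. By lying over, and because $\RR/t\RR=k[B]$ is reduced,
$$\sqrt{t\RR'}=\sqrt{t\RR}\cap\RR'=t\RR\cap\RR'.$$
Thus $\sqrt{\ini_w(P)}$ is the kernel of $R\to k[B]$, which is $I_\D$.
\end{proof}

Stacking edges produces only paths, so graphs need a separate argument. We use the description of initial degenerations by valuations that is familiar from tropical geometry \cite{MS}.

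\begin{lemma}\label{graph}
Let $\D$ be a $w$-rooted complex of dimension $1$. Then there is a homogeneous prime ideal $P\subset R$ with $\sqrt{\ini_w(P)}=I_\D$.
\end{lemma}

\begin{proof}
Put $o=m(F_1)$. By induction along the list of facets, every edge $e$ is the last edge of a path $o=i_0,i_1,\dots,i_q$ along which the weights strictly increase. In particular, $o$ is lighter than all other vertices. Fix such a path for each $e$, and define
$$a_{e,i_h}:=\sum_{p=h+1}^{q}(q-p+1)(w_{i_p}-w_{i_{p-1}})\qquad(0\le h\le q).$$
For a vertex $l$ that is not on this path, put $a_{e,l}:=a_{e,o}$. Thus $0\le a_{e,l}\le a_{e,o}$ for all vertices $l$.

Choose distinct monic irreducible polynomials $\pi_e\in k[s]$, one for each edge, and put $g_l=\prod_e\pi_e^{a_{e,l}}$. Let $P$ be the kernel of the map $R\to k[s,z]$ that sends $x_l$ to $zg_l$ if $l$ is a vertex, and to $0$ otherwise. It is a homogeneous prime ideal, and
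$$\RR:=\RR_w(P)=k[t,\,X_l\mid l\text{ a vertex}],\qquad X_l:=zg_lt^{w_l}.$$

Let $\nu$ be a valuation of $k(s,z,t)$, trivial on $k$, with $\nu(t)>0$. We claim that the vertices $l$ minimizing $\nu(X_l)$ form a face of $\D$. If $\nu(s)<0$, then $\nu(g_l)=\nu(s)\deg g_l\ge\nu(g_o)$, so $o$ is the only minimizer. The same is true if $\nu(s)\ge0$ and $\nu(\pi_e)=0$ for all $e$. In the remaining case, $\nu(\pi_e)>0$ for exactly one edge $e$, and the other $\pi_{e'}$ have value $0$. Then $\nu(X_l)>\nu(X_o)$ for $l$ off the path of $e$, while along the path
\begin{equation}\label{slope}
\nu(X_{i_h})-\nu(X_{i_{h-1}})=(w_{i_h}-w_{i_{h-1}})\big(\nu(t)-(q-h+1)\nu(\pi_e)\big).
\end{equation}
The last factor is strictly increasing in $h$. So the minimum is attained at one vertex or at two consecutive vertices of the path, as claimed.

Let $\pp$ be a prime of $\RR$ containing $t$. Choose a valuation $\nu$ of $k(s,z,t)$ that is non-negative on $\RR$ and has center $\pp$. The set $\{l\mid X_l\notin\pp\}$ is empty or is the set of minimizers, so it is a face. By \eqref{rees}, $I_\D\subseteq\sqrt{\ini_w(P)}$.

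Conversely, fix an edge $e=\{i_{q-1},i_q\}$. Consider the valuation given by
$$\nu\Big(\sum c_{\alpha\beta}(s)\,t^\alpha z^\beta\Big)=\min\big\{\ord_{\pi_e}c_{\alpha\beta}+\alpha-\beta w_{i_q}\big\}.$$
By \eqref{slope}, $\nu(X_l)\ge0$ for all $l$, with equality exactly for $l\in e$. Its center therefore gives a prime ideal of $R$ that contains $\ini_w(P)$ and all $x_l$ with $l\notin e$, but neither variable of $e$.

The ideal $\ini_w(P)$ is generated by forms that are homogeneous for both degree and weight. The two vertices of $e$ have different weights, so such a form has at most one term involving only the variables of $e$. That term would lie in the prime ideal just found, which is impossible. Hence $\ini_w(P)\subseteq(x_l\mid l\notin e)$. Intersecting over all edges gives $\ini_w(P)\subseteq I_\D$.
\end{proof}

Propositions \ref{cover} and \ref{fold} and Lemma \ref{graph} together give the following statement.

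\begin{theorem}\label{exist}
Let $\D$ be a $w$-rooted complex with $\dim\D\ge1$. Then there is a homogeneous prime ideal $P\subset R$ with $\sqrt{\ini_w(P)}=I_\D$.
\end{theorem}

For the converse we truncate the Gr\"obner degeneration at a given weight. This is an algebraic version of the symplectic cut \cite{Le}.

\begin{theorem}\label{homog}
Let $\D$ be a simplicial complex on $[n]$ with $\dim\D\ge1$. Then $\D$ is the initial complex of a homogeneous prime ideal of $R$ for some monomial order with $x_1<\dots<x_n$ if and only if $\D$ is rooted.
\end{theorem}

\begin{proof}
If $\D$ is rooted, apply Theorem \ref{exist} with $w=(1,\dots,n)$ and take any monomial order refining $w$.

Conversely, let $P$ be a homogeneous prime ideal with initial complex $\D$. Choose a weight $w_1<\dots<w_n$ with $\ini_w(P)=\ini(P)$. Fix a vertex $v$ and put $c=w_v+\frac12$. For a monomial quotient $C$ of $R$, let $C_{\le c}$ be the subalgebra spanned by the monomials $x^\alpha$ with $w\cdot\alpha\le c|\alpha|$.

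Let $\mathcal F_{j,p}$ be the part of degree $p$ of $\mathcal F_j\subseteq R/P$, and consider
$$E:=\bigoplus_{j,p\ge0}\mathcal F_{\min\{j,\,cp\},\,p}\;t^j\subseteq\RR_w(P).$$
This is the subalgebra generated by $t$ and the elements $x^\alpha t^{w\cdot\alpha}$ with $w\cdot\alpha\le c|\alpha|$. It is a positively graded domain, and it is finitely generated by Gordan's lemma. The $(j,p)$-component of $E/tE$ is $\mathcal F_{j,p}/\mathcal F_{j-1,p}$ if $j\le cp$, and it is zero otherwise. Hence
$$E/tE\cong(R/\ini(P))_{\le c},\qquad E/\sqrt{tE}\cong k[\D]_{\le c}.$$

For a face $G$ of $\D$, put $C_G=k[x_i\mid i\in G]_{\le c}$, and let $\pp_G$ be the kernel of the surjection $k[\D]_{\le c}\to C_G$. If $G$ meets $[v]$, then $C_G$ is a domain of dimension $|G|$ that contains a monomial with support exactly $G$. Otherwise $C_G=k$. Moreover, $\pp_G+\pp_{G'}=\pp_{G\cap G'}$. Consequently, the minimal primes of $k[\D]_{\le c}$ are the distinct ideals $\pp_F$, where $F$ runs over the facets meeting $[v]$.

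Apply Theorem \ref{groth} to $E$ and $t$. When $v$ is the largest vertex, it shows that all facets have the same cardinality $d\ge2$. For arbitrary $v$, we have $\dim C_{F\cap F'}=d-1$ if and only if $F\cap F'$ is a ridge meeting $[v]$. So the hypothesis of Lemma \ref{crit} holds, and $\D$ is rooted.
\end{proof}

\begin{corollary}\label{normal}
Let $\D$ be a connected pure complex with $\dim\D\ge1$ in which the link of every vertex is strongly connected. Then $\D$ is the initial complex of a homogeneous prime ideal of $R$. This applies to all Cohen--Macaulay complexes and all triangulations of connected manifolds of positive dimension.
\end{corollary}

\begin{proof}
Renumber the vertices so that each vertex except the first is adjacent to a smaller one. The facets containing a vertex $v$ are joined to each other through ridges containing $v$. Unless $v$ is the first vertex, one of them also contains a smaller vertex. The hypothesis of Lemma \ref{crit} now follows by induction on $v$, and Theorem \ref{homog} applies.
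\end{proof}

In a rooted complex the link of the smallest vertex is strongly connected. The next example shows that this condition can fail at every vertex of a strongly connected complex.

\begin{example}\label{word}
Let $\D$ be the complex on $\ZZ/11\ZZ$ whose $20$ facets are the triples of consecutive letters in the word
$$0,1,2,3,4,5,6,7,8,9,10,0,3,6,9,1,4,7,10,2,5,8.$$
It is pure and strongly connected. Consider the pairs of letters at distance at most $2$. They have difference $\pm1$ or $\pm2$ within the first twelve positions, and $\pm3$ or $\pm5$ within the last eleven. The only other pair is $\{10,3\}$. One sees from this that no pair occurs twice.

Each letter occurs twice, so its link is a union of two disjoint paths. Hence $\D$ is not the initial complex of a homogeneous prime ideal for any monomial order.
\end{example}

\section{Initial complexes of arbitrary prime ideals}

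We now answer the question of Kalkbrener and Sturmfels. The obstruction of Example \ref{word} disappears because the cone over a strongly connected complex is rooted at its apex.

\begin{theorem}\label{main}
Let $\D$ be a simplicial complex on $[n]$ and let $w$ be any weight. The following conditions are equivalent:
\begin{enumerate}[\indent\rm (i)]
\item $\D$ is the initial complex of a prime ideal of $R$ for some monomial order,
\item $\D$ is pure and strongly connected,
\item there is a prime ideal $P\subset R$ with $\sqrt{\ini_w(P)}=I_\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) is the theorem of \cite{KS,Va}. For (iii) $\Rightarrow$ (i), take an order refining $w$.

Assume (ii). If $\D=\{\emptyset\}$, take $P=(x_1,\dots,x_n)$. Otherwise, let $\D'$ be the cone over $\D$ with a new apex $0$, and put
$$w'=(1,\,w_1+1,\dots,w_n+1).$$
The apex is the unique lightest vertex of every facet of $\D'$. List the facets of $\D$ so that each one after the first meets an earlier one in a ridge. The corresponding list shows that $\D'$ is $w'$-rooted. By Theorem \ref{exist}, there is a homogeneous prime ideal $P'\subset R[x_0]$ with
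$$\sqrt{\ini_{w'}(P')}=I_\D R[x_0].$$

In particular, $x_0\notin P'$. So $P:=P'|_{x_0=1}$ is a prime ideal of $R$, and its elements are the dehomogenizations of the forms in $P'$. For a monomial of degree $p$, the $w'$-weight is $p$ plus the $w$-weight of its dehomogenization. Hence $\ini_w(P)=\ini_{w'}(P')|_{x_0=1}$. This ideal is contained in $I_\D$ and contains a power of $I_\D$, which proves (iii).
\end{proof}

Although the weight is arbitrary, the monomial order cannot be prescribed arbitrarily.

\begin{example}
Let $\D$ have the facets $\{1,2\},\{1,3\},\{3,4\}$, and take a lexicographic order in which $x_1$ is the largest variable. Suppose that $\D$ is the initial complex of a prime ideal $P$. Then the prime ideal $P\cap k[x_2,x_3,x_4]$ has an initial complex with facets $\{2\}$ and $\{3,4\}$. This is impossible, because that complex is not pure.
\end{example}

Taking $w=(1,\dots,1)$ gives a converse to Theorem \ref{groth} for subspace arrangements.

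\begin{corollary}\label{arr}
Let $L_1,\dots,L_r$ be linear subspaces of $k^n$ of dimension $d\ge1$. Assume that any two are joined by a sequence of them in which consecutive members meet in dimension $d-1$. Let $\mathfrak a\subset R$ be the intersection of the linear ideals defining the $L_i$. Then there is a homogeneous prime ideal $P\subset R[x_0]$ with $x_0\notin P$ and $\sqrt{(P,x_0)}=(\mathfrak a,x_0)$.
\end{corollary}

\begin{proof}
Choose vectors $p_1,\dots,p_q$ that include a basis of every $L_i$ and every $L_i\cap L_j$. Let $\D$ be the complex on $[q]$ whose facets index those bases of the $L_i$ that consist of chosen vectors. By basis exchange, the facets belonging to one $L_i$ form a strongly connected complex. If $\dim L_i\cap L_j=d-1$, then the complexes of $L_i$ and $L_j$ share a ridge. So $\D$ is pure and strongly connected.

Apply Theorem \ref{main} in $k[z_1,\dots,z_q]$ with $w=(1,\dots,1)$, and homogenize by $x_0$. We obtain a graded domain $A$ in which $x_0\ne0$ and $A/\sqrt{x_0A}=k[\D]$. Let $P$ be the kernel of the map $R[x_0]\to A$ that fixes $x_0$ and sends $x_l$ to $\sum_h(p_h)_l\,z_h$.

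For each facet $F$, the induced map $R\to k[z_h\mid h\in F]$ is surjective, and its kernel is the ideal of the subspace spanned by $F$. Hence $A$ is finite over $R[x_0]/P$. By lying over, $\sqrt{(P,x_0)}$ is the preimage of $\sqrt{x_0A}$, which is $(\mathfrak a,x_0)$.
\end{proof}

\section{Depth of radicals of initial ideals}

In this section we show that the Cohen--Macaulay property of a prime ideal places no further restriction on its initial complex, provided that we allow variables that are not vertices.

\begin{theorem}\label{CM}
Let $\D$ be a rooted complex with $\dim\D\ge2$. There are a standard graded polynomial ring $T\supseteq R$, a homogeneous prime ideal $I\subset T$ and a monomial order on $T$ such that $T/I$ is Cohen--Macaulay and $T/\sqrt{\ini(I)}=R/I_\D$.
\end{theorem}

\begin{proof}
Take $w=(1,\dots,n)$, and keep the notation of Proposition \ref{fold}. By (M3) and (M4), the quotient of $\RR_\omega(Q)$ by $t$ is Cohen--Macaulay. Hence so is $\RR_\omega(Q)$, and by \eqref{rees} so is $A$.

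Choose the common multiple $N$ so that the Veronese subring $A^{(N)}$ is generated by $A_N$. This ring is Cohen--Macaulay, because it is a direct summand of the maximal Cohen--Macaulay $A^{(N)}$-module $A$. Let $T=R[z_1,\dots,z_q]$ map onto $A^{(N)}$, with $x_i\mapsto g_i$ and with the $z_j$ going to a basis of $A_N$. Let $I$ be the kernel. It is a homogeneous prime ideal with $I\cap R=P$.

Order the monomials of $T$ first by their $z$-part, and then by a monomial order on $R$ refining $w$. This is an elimination order, so $\ini(I)\cap R=\ini(P)$. Since $A$ is finite over $R/P$, the ideal $I$ contains, for each $j$, a monic polynomial in $z_j$ with coefficients in $R$. Its initial monomial is a power of $z_j$. Therefore $\sqrt{\ini(I)}=I_\D T+(z_1,\dots,z_q)$.
\end{proof}

A strongly connected complex of positive dimension is connected, so its Stanley--Reisner ring has depth at least $2$. This is the only bound on the depth of the radical of the initial ideal of a Cohen--Macaulay prime.

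\begin{corollary}
Let $d\ge3$ and $2\le r\le d$. There are a standard graded polynomial ring $T$, a homogeneous prime ideal $I\subset T$ and a monomial order such that $T/I$ is Cohen--Macaulay of dimension $d$ and $\depth T/\sqrt{\ini(I)}=r$.
\end{corollary}

\begin{proof}
Put $p=2d-r$ and $n=p+1$. Let $\Lambda$ be the complex on $[p]$ with facets $\{i,\dots,i+d-1\}$, $1\le i\le p-d+1$. Let $\D$ be obtained from $\Lambda$ by adding the facets $\tau_1\cup\{n\}$ and $\tau_2\cup\{n\}$, where
$$\tau_1=\{1,\dots,d-1\},\qquad \tau_2=\{p-d+2,\dots,p\}.$$
Listing the facets in the order just given shows that $\D$ is rooted. By Theorem \ref{CM}, it suffices to prove that $\depth k[\D]=r$.

We have $R/(I_\D,x_n)=k[\Lambda]$. The complex $\Lambda$ is built from a simplex by repeated stacking. So Theorem \ref{depth}(i) gives $\depth k[\Lambda]=d$, as in the proof of Theorem \ref{stack}.

On the other hand, $R/(I_\D:x_n)=k[L][x_n]$, where $L$ has the facets $\tau_1$ and $\tau_2$. Since $|\tau_1\cap\tau_2|=r-2<d-1$, the exact sequence
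$$0\to k[L]\to k[\tau_1]\oplus k[\tau_2]\to k[\tau_1\cap\tau_2]\to0$$
gives $\depth k[L]=r-1$. Hence $\depth R/(I_\D:x_n)=r\le d$, and Theorem \ref{depth}(ii) yields $\depth k[\D]=r$.
\end{proof}

\end{document}
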